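\documentclass[11pt]{amsart}
\newcommand{\si}{\operatorname{si}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\del}{\backslash}

\begin{document}
\title{A short proof of the Strong Splitter Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Strong Splitter Theorem of Kingan and Lemos builds a $3$-connected matroid from a copy of a $3$-connected minor in two stages. First the rank rises by one at a time, each step adding at most two elements or a triad. Then the remaining elements are added one by one. We give a short proof in which the elements needed for a step are chosen directly, from an independent triple in a cocircuit. The dual of this construction, together with Bixby's Lemma, replaces the appeal to the Splitter Theorem in the original proof, and no hypothesis on wheels and whirls is needed. As an application we obtain the form of the theorem with single-element steps.
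\end{abstract}

\maketitle

\section{\bf Introduction}

Our notation is that of Oxley [8]. For a matroid $M$ on $E$ and $A\subseteq E$, put $\lambda(A)=r(A)+r(E-A)-r(M)$. This function is invariant under duality and does not increase on passing to a minor. A partition $(A,B)$ of $E$ is a {\it $k$-separation} if $\lambda(A)<k\le\min\{|A|,|B|\}$. As in [6], a {\it $3$-connected} matroid has no $1$- or $2$-separation and has at least four elements. Such a matroid is simple and cosimple, and its single-element contractions are connected. An {\it $N$-minor} is a minor isomorphic to $N$. Every minor $N$ of $M$ is a spanning restriction of $M/C$ for some independent set $C$ of size $r(M)-r(N)$.

Tutte's Wheels and Whirls Theorem [12] of 1966 says that a $3$-connected matroid with no $3$-connected single-element deletion or contraction is a wheel or a whirl. Seymour [9] in 1980 and Tan [10] in 1981 showed that a prescribed minor can be retained as well. This is the Splitter Theorem.

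\bigskip
\noindent{\bf Theorem 1.1.} {\it Let $N$ be a $3$-connected proper minor of a $3$-connected matroid $M$. If $N$ is a wheel, assume that $M$ has no larger wheel as a minor, and likewise for whirls. Then $M$ arises from a copy of $N$ by single-element extensions and coextensions, with every matroid along the way $3$-connected.}
\bigskip

Truemper [11] proved that one can keep $N$ itself, rather than a copy, by allowing steps of up to three elements; see also Bixby and Coullard [2]. Coullard and Oxley [5] relaxed the hypothesis on wheels and whirls. None of these results says how soon the rank must rise. That is the content of the Strong Splitter Theorem of Kingan and Lemos [6, Theorem 1.4]. They state it under the hypothesis of Theorem 1.1, and we prove it without any condition on wheels and whirls.

\bigskip
\noindent{\bf Theorem 1.2.} {\it Let $N$ be a $3$-connected proper minor of a $3$-connected matroid $M$, and put $m=r(M)-r(N)$. There are an integer $n\ge m$ and $3$-connected matroids $M_0,\dots,M_n$, each a minor of the next, with these properties:
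\begin{enumerate}
\item[(i)] $M_0\cong N$ and $M_n=M$;
\item[(ii)] if $1\le k\le m$, then $r(M_k)=r(M_{k-1})+1$, and $E(M_k)-E(M_{k-1})$ either has at most two elements or is a triad of $M_k$; and
\item[(iii)] if $m<k\le n$, then $r(M_k)=r(M)$ and $|E(M_k)-E(M_{k-1})|=1$.
\end{enumerate}}
\bigskip

The proof in [6] uses Theorem 1.1 to reduce to the case $r(M)=r(N)+1$. It treats that case by deleting an element, decomposing the result as a $2$-sum, and following all the $2$-separations through further deletions. We keep the idea of raising the rank one unit at a time, but we construct the next matroid outright (Lemma 2.2). If Theorem 1.1 is quoted, as it is in [6], this construction is the whole proof. We do not quote it, because the dual of the same construction gives a short proof of the part that is needed (Lemma 2.4). Section 2 thus relies only on Bixby's Lemma and textbook properties of $2$-sums.

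Several ingredients are known. Lemma 2.1 is standard, and Lemma 2.3 is a basic fact about fragile matroids; see Mayhew, Whittle and van Zwam [7, Proposition 4.4]. The statement of Lemma 2.4 follows from the Splitter Theorem, and Whittle [13] and Costalonga [4] prove stronger results, in which cocircuits of small rank also appear as the obstructions to $3$-connectivity. Applying Bixby's Lemma to an element that can be both deleted and contracted is a familiar device; see, for example, [3]. Our contribution is the direct proof of Lemma 2.2 and its second use in Lemma 2.4.

\section{\bf Proof of the Strong Splitter Theorem}

We start with two elementary observations.

\bigskip
\noindent{\bf Lemma 2.1.} {\it
\begin{enumerate}
\item[(a)] A simple matroid with a $3$-connected spanning restriction is $3$-connected.
\item[(b)] In a $3$-connected matroid of rank at least three, every cocircuit has rank at least three.
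\end{enumerate}}
\bigskip

\noindent{\bf Proof.} (a) Let $N$ be the restriction, and suppose that $(A,B)$ is a $k$-separation of the matroid with $k\le2$. As $N$ is $3$-connected, we may assume that $|B\cap E(N)|\le1$. Since $N$ has no coloops, $A$ is spanning. Hence $r(B)=\lambda(A)<k\le|B|$, which contradicts simplicity.

(b) A cocircuit $C^*$ and its complementary hyperplane each have at least two elements, so $2\le\lambda(C^*)=r(C^*)-1$. $\qed$
\bigskip

The next lemma is the heart of the proof.

\bigskip
\noindent{\bf Lemma 2.2.} {\it Let $M$ be $3$-connected, let $b\in E(M)$, and let $N$ be a $3$-connected spanning restriction of $M/b$. Then $M$ has a $3$-connected spanning restriction $M'$ whose ground set contains $E(N)\cup b$, such that $E(M')-E(N)$ either has at most two elements or is a triad of $M'$.}
\bigskip

\noindent{\bf Proof.} Put $X=E(N)$ and $K=M|(X\cup b)$. Then $K/b=N$ and $r(K)=r(M)\ge3$. If $K$ is cosimple, it is $3$-connected by the dual of Lemma 2.1(a), and we take $M'=K$.

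Otherwise $K$ has a cocircuit $S$ with $|S|\le2$, and $b\in S$ because $K/b$ is cosimple. Thus $H=\cl_M(X-S)$ is a hyperplane of $M$ that avoids $S$ and contains all but at most one element of $X$. By Lemma 2.1(b), we can extend $S$ to an independent triple $I\subseteq E(M)-H$. Put $M'=M|(X\cup I)$. Then $I$ is a triad of $M'$ containing $E(M')-X$, so it remains to show that $M'$ is $3$-connected.

Suppose that $(A,B)$ is a $k$-separation of $M'$ with $k\le2$. As $N$ is a $3$-connected minor of $M'$, we may assume that $|B\cap X|\le1$. The set $A\cap H\cap X$ omits at most two elements of $X$, so it spans the cosimple matroid $N$. Its rank in $M$ is therefore at least $r(M)-1$, so it spans $H$. If $A$ meets $I$, then $A$ is spanning and $r(B)=\lambda(A)<k\le|B|$, contradicting simplicity. Hence $I\subseteq B$, and
\[
\lambda(A)\ge (r(M)-1)+3-r(M)=2,
\]
again a contradiction. $\qed$
\bigskip

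The next two lemmas take the place of the Splitter Theorem. They use Bixby's Lemma [1]: {\it for each element $e$ of a $3$-connected matroid $M$, at least one of $\si(M/e)$ and $\co(M\del e)$ has no $1$- or $2$-separation.}

They also use the following facts on $2$-sums [8, Sections 7.1 and 8.3]. A $2$-separation $(A,B)$ of a connected matroid $K$ gives $K=K_A\oplus_2K_B$, where $K_A$ and $K_B$ are connected matroids on $A\cup p$ and $B\cup p$ of ranks $r(A)$ and $r(B)$. Every $3$-connected minor of $K$ is isomorphic to a minor of $K_A$ or $K_B$, and the cocircuits of $K_B$ avoiding $p$ are cocircuits of $K$. If $f\in B$ and $p$ is neither a loop nor a coloop of $K_B\del f$, then $K\del f=K_A\oplus_2(K_B\del f)$, and this matroid has a $K_A$-minor. The same holds for contraction.

\bigskip
\noindent{\bf Lemma 2.3.} {\it Let $K$ be a connected cosimple matroid with a $3$-connected minor $N$. If $\si(K)$ is not $3$-connected, then $K$ has an element $f$ such that both $K\del f$ and $K/f$ have $N$-minors.}
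\bigskip

\noindent{\bf Proof.} The matroid $\si(K)$ is connected and has an $N$-minor, so it has a $2$-separation. Restoring parallel elements gives a $2$-separation $(A,B)$ of $K$ with $r(A),r(B)\ge2$. We may assume that $K_A$ has an $N$-minor. As $r(K_B)\ge2$, some hyperplane of $K_B$ contains $p$. Its complement in $K_B$ is a cocircuit of $K$, and so has at least three elements. None of these is parallel to $p$. At most one is in series with $p$, since two such elements would be in series in $K$. Choose one, $f$, that is not in series with $p$. Then $p$ is neither a loop nor a coloop in $K_B\del f$ or in $K_B/f$, so $K\del f$ and $K/f$ have $K_A$-minors. $\qed$
\bigskip

For $3$-connected matroids $M$ and $N$, say that $M$ {\it covers} $N$ if $M$ has a proper $N$-minor and every $3$-connected proper minor of $M$ with an $N$-minor is isomorphic to $N$.

\bigskip
\noindent{\bf Lemma 2.4.} {\it If $M$ covers $N$, then $r(M)\le r(N)+1$.}
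\bigskip

\noindent{\bf Proof.} Suppose that $r(M)\ge r(N)+2$. Whenever $M/e$ has an $N$-minor, $\si(M/e)$ has an $N$-minor and has rank greater than $r(N)$, so it is not $3$-connected. Such an element $e$ exists, and Lemma 2.3 applied to $M/e$ gives an element $f$ for which $M\del f$ and $M/f$ have $N$-minors. Since $\si(M/f)$ is not $3$-connected, Bixby's Lemma shows that $\co(M\del f)$ is. Hence $\co(M\del f)\cong N$. It follows that $r(M^*)=r(N^*)+1$, and so $|E(M)|-|E(N)|\ge3$.

Now apply the dual of Lemma 2.2 to any minor $N'\cong N$ of $M$. As $M$ covers $N$, the matroid it produces is $M$ itself. Therefore $E(M)-E(N')$ is a triangle of $M$ for {\it every} such $N'$.

In particular, $\co(M\del f)=M\del f/\{g,g'\}$ for some triangle $\{f,g,g'\}$. Let $h$ be the element of $\co(M\del f)$ that is in series with $g$ in $M\del f$. Then $M\del f/\{h,g'\}\cong N$, so $\{f,h,g'\}$ is a triangle too. Thus the triad $\{f,g,h\}$ of $M$ lies in $\cl(\{f,g'\})$, contrary to Lemma 2.1(b). $\qed$
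\bigskip

\noindent{\bf Proof of Theorem 1.2.} Take a longest sequence of $3$-connected matroids that starts with a copy of $N$, ends with $M$, and has each term a proper minor of the next. Each term covers its predecessor, for otherwise we could insert a new term after replacing the earlier ones by isomorphic copies. By Lemma 2.4, the rank rises by at most one at each step. For $0\le k\le m$, let $N_k$ be the first term of rank $r(N)+k$.

Put $M_0=N_0$. Suppose that $1\le k\le m$ and that $M_{k-1}$ is a $3$-connected spanning restriction of $N_{k-1}$. Then $M_{k-1}$ is a minor of $N_k$ of rank $r(N_k)-1$, so it is a spanning restriction of $N_k/b$ for some $b$. Lemma 2.2 gives a $3$-connected spanning restriction $M_k$ of $N_k$ that has $M_{k-1}$ as a minor and satisfies (ii). Finally, $M_m$ is a spanning restriction of $M$. Adding the remaining elements of $M$ one at a time gives (iii), by Lemma 2.1(a). $\qed$

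\section{\bf An application to single-element steps}

Kingan and Lemos also describe their theorem in terms of single-element extensions and coextensions. Our construction gives this form directly, by rearranging any given sequence of such steps.

\bigskip
\noindent{\bf Theorem 3.1.} {\it Suppose that $M$ arises from $N$ by single-element extensions and coextensions through $3$-connected matroids. Then the steps can be chosen so that three consecutive extensions occur only in rank $r(M)$, and so that, whenever extensions by $e$ and $f$ are immediately followed by a coextension by $g$, the matroid obtained has $\{e,f,g\}$ as a triad.}
\bigskip

\noindent{\bf Proof.} Run the construction in the proof of Theorem 1.2 on the given sequence. For $k\ge1$, the term preceding $N_k$ is $N_k/b$ for some $b$. It has $M_{k-1}$ as a spanning restriction, so we may use this $b$ in Lemma 2.2. Then $M_k/b$ is simple, being a restriction of $N_k/b$. By Lemma 2.1(a), we can pass from $M_{k-1}$ to $M_k/b$ by at most two $3$-connected single-element extensions, and then coextend by $b$. If there are two extensions, the three new elements form a triad of $M_k$. $\qed$
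\bigskip

Theorem 1.1 supplies a sequence to which Theorem 3.1 applies. For completeness, we show that Theorem 1.1 itself follows from Lemma 2.4 and the Wheels and Whirls Theorem. The argument is the usual one of following alternating triangles and triads, as in [8, 9].

\bigskip
\noindent{\bf Theorem 3.2.} {\it If $M$ covers $N$ and $|E(M)|\ge|E(N)|+2$, then $M$ is a wheel or a whirl.}
\bigskip

\noindent{\bf Proof.} By Lemma 2.4 and its dual, the rank and the corank of $M$ each exceed those of $N$ by exactly one. Call an ordered pair $(b,d)$ {\it good} if $M/b\del d\cong N$. Good pairs exist; let $B$ and $D$ be the sets of their first and second entries.

If $(b,d)$ is good, then $M\del d$ is not $3$-connected, so it is not cosimple, by the dual of Lemma 2.1(a). As $M$ and $M\del d/b$ are cosimple, $M\del d$ has a series pair $\{b,b'\}$. Thus $\{b,d,b'\}$ is a triad of $M$ and $(b',d)$ is good. Dually, there is a triangle $\{b,d,d'\}$ with $(b,d')$ good. Hence $B\subseteq\cl(D)$ and $D\subseteq\cl^*(B)$.

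The good pairs $(b,d)$ and $(b,d')$ lie in different triads, since the triangle $\{b,d,d'\}$ is not a triad by Lemma 2.1(b). So $M\del b$ has two different series pairs, and no single-element contraction of it is cosimple. Hence $b\notin D$, which shows that $B\cap D=\emptyset$. For $Z=B\cup D$ we now have
\[
\lambda(Z)=r(Z)+r^*(Z)-|Z|\le|D|+|B|-|Z|=0,
\]
so $Z=E(M)$. Thus every element lies in a triangle and in a triad, and no single-element deletion or contraction of $M$ is $3$-connected. By the Wheels and Whirls Theorem, $M$ is a wheel or a whirl. $\qed$
\bigskip

The $3$-connected minors of a wheel are wheels, and those of a whirl are whirls. So, under the hypothesis of Theorem 1.1, no term after the first in the longest sequence of Section 2 is a wheel or a whirl. By Theorem 3.2, every step of that sequence adds a single element. This proves Theorem 1.1, and Theorem 3.1 then gives the single-element form of the Strong Splitter Theorem.

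\bigskip
\noindent{\bf References}
\bigskip

\begin{enumerate}
\item R. E. Bixby (1982). A simple theorem on 3-connectivity. {\it Linear Algebra and its Applications} {\bf 45}, 123--126.

\item R. E. Bixby and C. R. Coullard (1986). On chains of 3-connected matroids. {\it Discrete Applied Mathematics} {\bf 15}, 155--166.

\item N. Brettell, G. Whittle and A. Williams (2018). $N$-detachable pairs in 3-connected matroids I: unveiling $X$. arXiv:1804.05637.

\item J. P. Costalonga (2014). A splitter theorem on 3-connected matroids. arXiv:1405.6454.

\item C. R. Coullard and J. G. Oxley (1992). Extensions of Tutte's wheels-and-whirls theorem. {\it Journal of Combinatorial Theory Series B} {\bf 56}, 130--140.

\item S. R. Kingan and M. Lemos (2014). Strong Splitter Theorem. {\it Annals of Combinatorics} {\bf 18}, 111--116. Numbering as in arXiv:1201.4427.

\item D. Mayhew, G. Whittle and S. H. M. van Zwam (2010). Stability, fragility, and Rota's Conjecture. arXiv:1006.1418.

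\item J. G. Oxley (2011). {\it Matroid Theory}, second edition. Oxford University Press, New York.

\item P. D. Seymour (1980). Decomposition of regular matroids. {\it Journal of Combinatorial Theory Series B} {\bf 28}, 305--359.

\item J. J.-M. Tan (1981). Matroid 3-connectivity. Ph.D. thesis, Carleton University.

\item K. Truemper (1984). Partial matroid representations. {\it European Journal of Combinatorics} {\bf 5}, 377--394.

\item W. T. Tutte (1966). Connectivity in matroids. {\it Canadian Journal of Mathematics} {\bf 18}, 1301--1324.

\item G. Whittle (1999). Stabilizers of classes of representable matroids. {\it Journal of Combinatorial Theory Series B} {\bf 77}, 39--72.
\end{enumerate}

\end{document}
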